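\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Hol}{\operatorname{Hol}(\overline{\D})}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Boundary convergence of optimal approximants]{Localization and boundary convergence of optimal polynomial approximants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p_n$ be the optimal polynomial approximants to $1/f$ in a weighted Hardy space. For certain weights, and for polynomials $f$ with simple zeros outside the open disc, B\'en\'eteau, Manolaki and Seco proved that $1-p_nf$ is bounded in the Wiener algebra and tends to $0$ away from the zeros of $f$. We extend this to every weight and every function holomorphic on the closed disc whose boundary zeros are simple. Multiple zeros are allowed under a doubling condition, which is sharp. In the Dirichlet-type spaces $D_\alpha$ we prove a local theorem. For $0\le\alpha\le1$ and any $f\in D_\alpha$, the approximants converge locally uniformly on every arc where $f$ is nonzero and H\"older continuous of order greater than $\alpha/2$, and this fails at order $\alpha/2$. For $\alpha<0$ and $f\in H^2$, they converge on arcs where $f$ is nonzero and H\"older continuous if and only if their leading coefficients tend to $0$. Finally, the convergence theorem extends to all cyclic functions in the Wiener algebra exactly when $\alpha=0$ or $\alpha>1$.
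\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

By a \emph{weight} we mean a positive sequence $\omega=\{\omega_k\}_{k\ge0}$ with $\omega_0=1$ and $\omega_k/\omega_{k+1}\to1$. The weighted Hardy space $H^2_\omega$ is the Hilbert space of functions $f(z)=\sum a_kz^k$ on the unit disc $\D$ for which
\[\|f\|_\omega^2=\sum_{k\ge0}|a_k|^2\omega_k<\infty .\]
The weight $(k+1)^\alpha$ defines the Dirichlet-type space $D_\alpha$, with norm $\|\cdot\|_\alpha$. The values $\alpha=-1,0,1$ correspond to the Bergman, Hardy and Dirichlet spaces.

Let $\Pol_n$ be the space of polynomials of degree at most $n$. For $f\not\equiv0$, the $n$-th \emph{optimal polynomial approximant} to $1/f$ is the element $p_n$ of $\Pol_n$ that minimizes $\|1-pf\|_\omega$. The function $f$ is \emph{cyclic} if the closure $[f]$ of its polynomial multiples is the whole space, which happens exactly when $p_nf\to1$ in norm. See \cite{BCLSS,BKLSS,FMS} and the survey \cite{BC} for background. Our subject is the behavior of $p_n$ on the unit circle $\T$. We use the following notation.
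\begin{itemize}
\item[(N1)] $\hat u(k)$ is the $k$-th Taylor or Fourier coefficient of $u$. The \emph{spectrum} of $u$ is the support of $\hat u$, and $\|u\|_A=\sum|\hat u(k)|$ is the norm of the Wiener algebra $A(\T)$.
\item[(N2)] $\Pi_E$ is the projection onto the frequencies in $E$, and $\Pi_+=\Pi_{\ge0}$. Integrals over $\T$ are taken against normalized arc length.
\item[(N3)] $P_n(g)$ and $P_\infty(g)$ are the orthogonal projections of $g$ onto $\Pol_n\cdot f$ and $[f]$. Thus $P_n(1)=p_nf$.
\item[(N4)] $S(x)=\sum_{0\le k\le x}1/\omega_k$, and $\Hol$ is the class of functions holomorphic near $\overline\D$.
\item[(N5)] $Z(f)$ is the zero set of $f$, and $\lambda_n=\wh{p_n}(n)$.
\end{itemize}
If $S$ is bounded, as it is for $\alpha>1$, then $H^2_\omega$ embeds in $A(\T)$ and boundary convergence is automatic. We therefore assume that $S(n)\to\infty$.

Let $f$ be a polynomial with simple zeros, none of them in $\D$. B\'en\'eteau, Manolaki and Seco \cite[Theorem 1.1]{BMS} computed $g-P_n(g)$ for polynomials $g$ with $\deg g\le\deg f$, and showed that its squared norm is $O(1/S(n))$. They went on to prove that $\|1-p_nf\|_A$ is bounded and that $1-p_nf\to0$ locally uniformly on $\overline\D\setminus Z(f)$. They did so in the Hardy and Bergman spaces and, when $Z(f)\subset\T$, for monotone doubling weights \cite[Theorems 1.7, 1.8 and 6.1]{BMS}. Acuaviva and Seco \cite{AS} treated further weights, including the Dirichlet weight, again for polynomials with simple zeros.

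\emph{Which of these restrictions are needed?} Our first theorem shows that the only obstruction is a multiple zero on $\T$ combined with the failure of the doubling condition
\begin{equation}\label{D}
\sup_n S(2n)/S(n)<\infty .
\end{equation}

\begin{thm}\label{hol}
Let $\omega$ be any weight with $S(n)\to\infty$, and let $f,g\in\Hol$ with $f\not\equiv0$. Put $R_n=P_\infty(g)-P_n(g)$.
\begin{itemize}
\item[(a)] If the zeros of $f$ on $\T$ are simple, or if \eqref{D} holds, then
\[\|R_n\|_\omega^2=O(1/S(n)),\qquad \sup_n\|R_n\|_A<\infty,\qquad \|fR_n\|_A\to0,\]
and $R_n\to0$ uniformly on compact subsets of $\overline\D\setminus(Z(f)\cap\T)$. If $f$ has no zeros in $\D$, then $P_\infty(g)=g$.
\item[(b)] Suppose that \eqref{D} fails, and that $f$ has no zeros in $\D$ and a multiple zero on $\T$. Then $S(n)\|1-p_nf\|^2_\omega$ is unbounded. If $\omega$ is monotone, then $\|1-p_nf\|_\infty$ is unbounded as well.
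\end{itemize}
\end{thm}

\begin{rem}
Condition \eqref{D} holds for every nondecreasing weight and in every $D_\alpha$. In $D_\alpha$, the norm estimate in (a) for $g=1$ and $f$ zero-free in $\D$ is due to \cite{BCLSS}; see \cite{FMS} for other regular weights. Example \ref{example} shows that pointwise convergence can also fail in case (b).
\end{rem}

\emph{What happens when $f$ is not holomorphic across $\T$?} Extensions beyond polynomials are asked for in \cite[Section 8, (C)]{BMS} and \cite[Open Question 7]{BC}. Some regularity is needed, since the values $p_n(\zeta)$ at a point $\zeta\in\T$ can be dense in the plane \cite{BIMS}. Our main result is that regularity is needed only near the point in question.

\begin{thm}\label{local}
Let $\alpha\le1$ and $f\in D_\alpha\cap H^2$ with $f(0)\ne0$. Let $I\subset\T$ be nonempty and open, and suppose that $f$ extends continuously to $\D\cup I$ with no zeros on $I$. Assume that on $I$ the function $f$ is locally H\"older continuous of some order $\beta>\max(\alpha/2,0)$.
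\begin{itemize}
\item[(a)] If $0\le\alpha\le1$, then $p_n$ converges uniformly on compact subsets of $\D\cup I$.
\item[(b)] If $\alpha<0$, the same conclusion holds if and only if $\lambda_n\to0$. Otherwise $p_n$ diverges almost everywhere on $\T$.
\item[(c)] If $\alpha=0$, the H\"older condition in (a) can be replaced by the condition that $\chi f\in A(\T)$ for all $\chi\in C_c^\infty(I)$. In that case every $\chi p_n$ converges in $A(\T)$.
\end{itemize}
The limit is $P_\infty(1)/f$, which is $1/f$ when $f$ is cyclic.
\end{thm}

\begin{rem}
For $\alpha=0$ the $p_n$ are multiples of the reversed orthogonal polynomials for the weight $|f|^2$ on $\T$ \cite{BKLSS}. That case of (a) follows from a theorem of Badkov \cite{Bad}, who needs only a local Dini condition. The case $I=\T$ of (c) goes back to Baxter \cite{Bax}. The Szeg\H{o} recurrence is not available when $\alpha\neq0$. For Bergman polynomials with weights that are regular and positive along the whole boundary, see \cite{Hub} and its references. Part (b) is an analogue of the classical Fatou--Riesz theorem on Taylor series.
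\end{rem}

The exponent $\alpha/2$ is exact, and the condition $\lambda_n\to0$ is not automatic.

\begin{thm}\label{counter}
\begin{itemize}
\item[(a)] For $0<\alpha\le1$ there is a cyclic $f\in D_\alpha\cap A(\T)$, zero-free on $\overline\D$ and H\"older continuous of order $\alpha/2$, such that $\liminf|p_n(1)|=0$.
\item[(b)] For every $\alpha\le1$ there is a cyclic $f\in D_\alpha\cap A(\T)$, zero-free on $\overline\D\setminus\{1\}$ and $C^\infty$ on $\T\setminus\{1\}$, such that $\sup_n\|1-p_nf\|_A=\infty$. If $\alpha<0$, one can also have $\sup_n|p_n(\zeta)|=\infty$ for almost every $\zeta\in\T$.
\end{itemize}
\end{thm}

It is suggested in \cite[Section 8, (C)]{BMS} that functions in the Wiener algebra should behave like polynomials. Theorems \ref{local}(c) and \ref{counter} decide this in every Dirichlet-type space.

\begin{cor}
Let $\alpha\in\mathbb R$. We have $1-p_nf\to0$ locally uniformly on $\overline\D\setminus Z(f)$ for every cyclic $f\in D_\alpha\cap A(\T)$ if and only if $\alpha=0$ or $\alpha>1$. The norms $\|1-p_nf\|_A$ are bounded for every such $f$ if and only if $\alpha>1$.
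\end{cor}

Section \ref{Sec2} contains the proof of Theorem \ref{hol}. In Section \ref{Sec3} we state three technical lemmas and deduce Theorem \ref{local} from them, and in Section \ref{Sec4} we prove the lemmas. Theorem \ref{counter} is proved in Section \ref{Sec5}. Section \ref{Sec6} records what is left open.

\section{Functions holomorphic on the closed disc}\label{Sec2}

For each $t>1$, every weight satisfies
\begin{equation}\label{slow}
\omega_j/\omega_k\lesssim t^{|j-k|}.
\end{equation}
In particular, functions in $\Hol$ are multipliers. Since $\omega_{n-j}/\omega_n\to1$ for each $j$, we also have $1/\omega_n=o(S(n))$. In this section $n$ is large, and $\theta\in(0,1)$ is a constant that may increase from line to line.

Write $f=qh$, where $q=\prod_i(z-\zeta_i)^{m_i}$ has degree $d$, the $\zeta_i$ lie on $\T$, and $h$ has no zeros on $\T$. Let $m=\max m_i$, with $m=1$ if $d=0$. Let $g_0$ be the projection of $g$ onto the closed subspace of functions that vanish at the zeros of $f$ in $\D$, with multiplicity. Then $g-g_0$ is a finite combination of kernels for values and derivatives at points of $\D$. Hence $g_0$ and $H=g_0/h$ belong to $\Hol$. For now, set
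\[R_n=g_0-P_n(g),\qquad \varepsilon_n=\|R_n\|_\omega=\dist(g_0,\Pol_n\cdot f).\]
Once we know that $\varepsilon_n\to0$, it follows that $g_0=P_\infty(g)$. Define
\[\Gamma_n=\sup\Big\{|P(0)|^2:\ P\in\Pol_{m-1},\ \sum_{k\le n}|P(k)|^2/\omega_k\le1\Big\}.\]

\begin{lem}\label{rate}
We have $\varepsilon_n^2\lesssim\Gamma_n$. If $m=1$ or \eqref{D} holds, then $\Gamma_n\lesssim1/S(n)$.
\end{lem}

\begin{proof}
If $d=0$, the Taylor polynomials of $H$ give $\varepsilon_n^2\lesssim\theta^n\lesssim1/S(n)=\Gamma_n$. So let $d\ge1$. Let $Q$ be the $n$-th optimal approximant to $1/q$, and put $r=1-Qq$.

The functionals on $\Pol_{n+d}$ that annihilate $\Pol_n\cdot q$ are $u\mapsto\sum\hat u(k)v(k)$, where $v(k)=\sum_iV_i(k)\zeta_i^k$ and $V_i\in\Pol_{m_i-1}$. By duality,
\[\|r\|_\omega^2=\sup_{v\neq0}\frac{|v(0)|^2}{\sum_{k\le n+d}|v(k)|^2/\omega_k}.\]
These sequences $v$ form a translation invariant space of dimension $d$, and each is determined by $d$ consecutive values. Therefore $|V_i(k)|^2\lesssim\sum_{j<d}|v(k+j)|^2$ uniformly in $k$, and so $\|r\|_\omega^2\lesssim\Gamma_n$.

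Near infinity, $1/q=\sum_{i\ge0}b_iz^{-d-i}$ with $|b_i|\lesssim(1+i)^d$. Thus $\hat Q(k)=-\sum_ib_i\hat r(k+d+i)$ for $k\ge0$. By \eqref{slow}, $|\hat Q(n-j)|\lesssim\|r\|_\omega\,\omega_n^{-1/2}t^j$ for each $t>1$. The coefficients of $H$ decay exponentially, so
\[|\wh{QH}(n+l)|\lesssim\|r\|_\omega\,\omega_n^{-1/2}\theta^l\qquad(l\ge1).\]
Consequently $p=\Pi_{[0,n]}(QH)$ satisfies $\|QH-p\|_\omega\lesssim\|r\|_\omega$. The identity $g_0-pf=g_0r+(QH-p)f$ now gives $\varepsilon_n^2\lesssim\Gamma_n$.

If $m=1$, then $\Gamma_n=1/S(n)$. Assume \eqref{D}, and let $\mu$ be the measure with mass $1/\omega_k$ at $k=0,\dots,n$. Then $\mu[0,2y]\lesssim\mu[0,y]$ for $y\ge0$, uniformly in $n$. Let $P(x)=\prod(1-x/x_j)$ belong to $\Pol_{m-1}$. We have $|P|\ge2^{-m}$ on
\[E=[0,\infty)\setminus\bigcup_j\big(|x_j|/2,\,2|x_j|\big).\]
The complement of $E$ consists of fewer than $m$ disjoint intervals $I_i=(y_i,y_i')$, listed from left to right, with $y_i'\le4^my_i$. Hence
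\[\mu(I_i)\lesssim\mu[0,y_i]\le\mu(E)+\sum_{l<i}\mu(I_l).\]
By induction on $i$ we get $S(n)\lesssim\mu(E)\lesssim\int|P|^2d\mu$, as required.
\end{proof}

\begin{lem}\label{tail}
For every weight with $S(n)\to\infty$,
\begin{align}
|\wh{R_n}(k)|&\lesssim(\varepsilon_n\omega_n^{-1/2}+\theta^n)\,\theta^{k-n}\qquad(k>n),\label{tail1}\\
\|qR_n\|_A&\le o(1)\,\varepsilon_nS(n)^{1/2}+O(\theta^n).\label{tail2}
\end{align}
\end{lem}

\begin{proof}
On $\T$, the function $\bar q/q$ is a constant multiple of $z^{-d}$. Hence $U=\bar f/f$ and $1/U$ have exponentially decaying Fourier coefficients. For $p\in\Pol_n$, the function $Upf=\bar fp$ has spectrum in $(-\infty,n]$. Thus $\wh{UR_n}(l)=\wh{Ug_0}(l)=O(\theta^l)$ for $l>n$. For $l\le n$, \eqref{slow} gives $|\wh{UR_n}(l)|\lesssim\varepsilon_n\omega_n^{-1/2}t^{n-l}$. Multiplication by $1/U$ yields \eqref{tail1}.

Next put $u=\sum\omega_k\wh{R_n}(k)z^k$, so that $|\hat u(k)|\le\varepsilon_n\omega_k^{1/2}$. For $0\le k\le n$, the $k$-th coefficient of $\bar fu$ is $\langle R_n,z^kf\rangle_\omega=0$. It is $O(\varepsilon_n)$ for $k<0$ and $O(\varepsilon_n\omega_k^{1/2})$ for $k>n$. Dividing by $\bar h$, we find
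\[|\wh{\bar qu}(k)|\lesssim\varepsilon_n(\theta^k+\omega_n^{1/2}\theta^{n-k})\qquad(0\le k\le n).\]
Moreover,
\[\wh{\bar qR_n}(k)=\frac{\wh{\bar qu}(k)}{\omega_k}+\sum_{j=0}^d\overline{\hat q(j)}\Big(1-\frac{\omega_{k+j}}{\omega_k}\Big)\wh{R_n}(k+j).\]
By the Cauchy--Schwarz inequality there is a fixed sequence $\eta_l\to0$ such that
\[\sum_{k=0}^n|\wh{\bar qR_n}(k)|\lesssim\varepsilon_n\Big(1+\omega_n^{-1/2}+\Big(\sum_{l\le n+d}\frac{\eta_l^2}{\omega_l}\Big)^{1/2}\Big)=o(1)\,\varepsilon_nS(n)^{1/2}.\]
The coefficients with $-d\le k<0$ are $O(\varepsilon_n)$, and those with $k>n$ are controlled by \eqref{tail1}. Since $\|qR_n\|_A=\|\bar qR_n\|_A$, this proves \eqref{tail2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hol}]
Using Cauchy--Schwarz for $k\le n$ and \eqref{tail1} for $k>n$, we get $\|R_n\|_A\lesssim\varepsilon_nS(n)^{1/2}+\theta^n$. Part (a) follows from this, Lemma \ref{rate} and \eqref{tail2}.

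For (b), take $g=g_0=1$ and rotate the multiple zero to $1$. Then $R_n(1)=1$ and $R_n'(1)=0$, so
\begin{equation}\label{moment}
\sum_k(1-k/n)\wh{R_n}(k)=1.
\end{equation}
Fix $0<\eta<1/4$. Since \eqref{D} fails, $S((1-\eta)n)/S(n)\to0$ along a subsequence. Split \eqref{moment} at $(1-\eta)n$ and at $n$, and apply Cauchy--Schwarz and \eqref{tail1}. Along the subsequence,
\[1\le(\eta+o(1))\,\varepsilon_nS(n)^{1/2}+o(1).\]
As $\eta$ is arbitrary, $\varepsilon_n^2S(n)$ is unbounded.

Now let $\omega$ be monotone. Since \eqref{D} fails, $\omega$ is nonincreasing. Also $\omega_{\lfloor(1-\eta)n\rfloor}/\omega_{\lfloor(1-2\eta)n\rfloor}\to0$ along a subsequence, for otherwise iteration would give $\omega_{2k+1}\gtrsim\omega_k$ and hence \eqref{D}. On $\Pol_{m-1}$ we have $\sum_{(1-\eta)n\le k\le n}|P(k)|^2\ge c_\eta n|P(0)|^2$, by rescaling and convergence of Riemann sums. Lemma \ref{rate} therefore gives $\varepsilon_n^2\le C_\eta\,\omega_{\lfloor(1-\eta)n\rfloor}/n$. Along the subsequence,
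\[\sum_{k<(1-2\eta)n}|\wh{R_n}(k)|\le\varepsilon_n\big((n+1)/\omega_{\lfloor(1-2\eta)n\rfloor}\big)^{1/2}\to0 .\]
By \eqref{tail1}, $\sum_{k>(1+2\eta)n}k|\wh{R_n}(k)|\to0$ as well. Apply Bernstein's inequality to the trigonometric polynomial $\sum_{|k-n|\le2\eta n}\wh{R_n}(k)z^{k-n}$. Then \eqref{moment} gives $1\le2\eta\|R_n\|_\infty+o(1)$, and so $\|R_n\|_\infty$ is unbounded.
\end{proof}

\begin{ex}\label{example}
Let $f=(1-z)^2$. Let $X$ be a random variable equal to $k$ with probability $1/(\omega_kS(n+2))$, for $0\le k\le n+2$. Then
\[(1-p_nf)(z)=\mathbb Ez^X-\frac{\mathbb EX}{\operatorname{Var}X}\,\mathbb E\big[(X-\mathbb EX)z^X\big].\]
Indeed, the right side has value $1$ and derivative $0$ at $z=1$. It is orthogonal to $\Pol_n\cdot f$, because $\omega_k$ times its $k$-th coefficient is affine in $k$.

Suppose temporarily that $\omega_{k+1}/\omega_k=s<1$ for all large $k$. Then $n+2-X$ converges, with its moments, to a geometric variable. Hence
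\[\frac{|(1-p_nf)(\zeta)|}{n}\to\frac{(1-s)^2|1-\zeta|}{|1-s\zeta|^2}\]
uniformly on $\T$. Now $p_n$ depends only on $\omega_0,\dots,\omega_{n+2}$. Using ratios $s_j\uparrow1$ on successive, sufficiently long blocks, we obtain a decreasing weight for which $1-p_nf$ is unbounded at every point of $\T\setminus\{1\}$.
\end{ex}

\section{Boundary behavior on an arc of regularity}\label{Sec3}

Let $\alpha\le1$ and $f\in D_\alpha\cap H^2$ with $f(0)\ne0$. Put
\[\tau_0=\max(\alpha/2,0),\qquad\gamma_n=(n+1)^{\tau_0-\alpha/2}.\]
Let $\varphi_n$ be the polynomials of degree $n$, with leading coefficients $\kappa_n>0$, for which $\{\varphi_nf\}$ is orthonormal in $D_\alpha$. Then
\[p_n=\sum_{l\le n}c_l\varphi_l,\qquad\sum|c_l|^2\le1,\qquad\lambda_n=c_n\kappa_n.\]
Convergence will be derived from the condition
\begin{equation}\label{H}
\gamma_nc_n\to0,
\end{equation}
which is automatic when $\alpha\ge0$. The first lemma deals with $\alpha<0$.

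\begin{lem}\label{lead}
If $\alpha<0$, then $\kappa_n\gtrsim\gamma_n$ and $\int_\T\big|\log|\varphi_n/\kappa_n|\big|\lesssim1$. Consequently $\lambda_n\to0$ implies \eqref{H}. If $\lambda_n\not\to0$, then $p_n$ diverges almost everywhere on $\T$. If $\lambda_n$ is unbounded, then $p_n$ is unbounded almost everywhere on $\T$.
\end{lem}

Let $\LL_\alpha$ be the Sobolev space of distributions on $\T$ with $\sum(1+|k|)^\alpha|\hat u(k)|^2<\infty$. Let $W:\LL_\alpha\to\LL_{-\alpha}$ be the Fourier multiplier with symbol $(1+|k|)^\alpha$. For $g\in\LL_\alpha$ and $u\in\LL_{-\alpha}$, the product $\bar gu$ is the distribution whose $k$-th coefficient is the $L^2$ pairing $(u,z^kg)$. We write $T_{\bar g}u=\Pi_+(\bar gu)$ and
\[v_n=\bar f\,W(p_nf).\]

Suppose that $f$ is continuous on $\D\cup I$ and zero-free on $I$, and fix an open arc $J$ with $\overline J\subset I$. The second lemma uses no further regularity of $f$.

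\begin{lem}\label{edge}
Assume \eqref{H}. There is a sequence $\eta_n\to0$ such that, for all $\chi\in C_c^\infty(J)$ and $N\ge1$,
\begin{align}
|\wh{\chi p_n}(k)|&\lesssim|k|^{-N}&&(k<0),\label{e1}\\
|\wh{\chi p_n}(k)|&\lesssim\eta_n(k-n)^{-N}&&(k>n),\label{e2}\\
|\wh{\chi v_n}(k)|&\lesssim(k+1)^{-N}+\eta_nn^{\alpha-\tau_0}(n+1-k)^{-N}&&(0\le k\le n).\label{e3}
\end{align}
The constants are independent of $n$ and $k$. For each fixed $k$, both $\wh{\chi p_n}(k)$ and $\wh{\chi v_n}(k)$ converge as $n\to\infty$.
\end{lem}

For the third lemma we need the H\"older--Zygmund spaces. Here and in Section \ref{Sec4}, $K$ and $L$ run through $1,2,4,\dots$. Fix $\vartheta\in C_c^\infty(1/2,2)$ with $\sum_K\vartheta(x/K)=1$ for $x\ge1$. Let $\Delta_K$ be the multiplier with symbol $\vartheta(k/K)$; it involves only positive frequencies. For $\tau\in\mathbb R$ put
\[\|u\|_{\Lambda_\tau}=|\hat u(0)|+\sup_KK^\tau\big(\|\Delta_Ku\|_\infty+\|\Delta_K\bar u\|_\infty\big).\]
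We use the following standard facts. For the action of pseudodifferential operators on these spaces, see \cite[Chapter 13, Section 8]{Tay}.
\begin{itemize}
\item[(F1)] For $0<\tau<1$, $\Lambda_\tau$ is the H\"older class of order $\tau$. The projection $\Pi_+$ is bounded on every $\Lambda_\tau$, and $\LL_\alpha\subset\Lambda_{(\alpha-1)/2}$. If $0\le\alpha/2<\beta<1$, functions in $\Lambda_\beta$ are multipliers of $\LL_\alpha$.
\item[(F2)] $W$ is a pseudodifferential operator of order $\alpha$. Hence, for all real $\tau$ and smooth $\chi$, the maps $W:\Lambda_\tau\to\Lambda_{\tau-\alpha}$ and $[\chi,W]:\Lambda_\tau\to\Lambda_{\tau+1-\alpha}$ are bounded. If $\chi_1$ is smooth and equals $1$ near the support of $\chi$, then $[\chi,W](1-\chi_1)$ maps $\LL_\alpha$ continuously into $C^\infty$.
\end{itemize}
A function on $\T$ is called \emph{analytic} if its spectrum lies in $[0,\infty)$.

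\begin{lem}\label{model}
Let $\tau_0<\beta<1$ and $\alpha-\beta<\tau<\beta$. Suppose that $F$ and $1/F$ are analytic and belong to $\Lambda_\beta$. Let $e$ be smooth and analytic, and put $Te=T_{\bar F}W(Fe)$.
\begin{itemize}
\item[(a)] We have $\|Fe\|_{\Lambda_\tau}\lesssim\|e\|_{\Lambda_\tau}$, and $\|T_{\bar F}u\|_{\Lambda_{\tau-\alpha}}\lesssim\|u\|_{\Lambda_{\tau-\alpha}}$ for $u\in\LL_{-\alpha}$.
\item[(b)] Let $0<\delta<\min(\beta,\beta-\tau)$ and $n\geq2$. Suppose that
\[\Pi_{>n}e=z^nB_1,\qquad\Pi_{[0,n]}Te=\Pi_{[0,n]}E+n^\alpha z^nB_2,\]
where $B_2$ has spectrum in $[-n/2,0]$. Put $b=\sum_j(1+|j|)(|\wh{B_1}(j)|+|\wh{B_2}(j)|)$. Then, uniformly in $n$ and $K$,
\begin{equation}\label{key}
\|\Delta_Ke\|_\infty\lesssim K^{-\tau-\delta/2}\big(\|E\|_{\Lambda_{\tau+\delta-\alpha}}+\|e\|_{\Lambda_\tau}\big)+\mathbf 1_{\{K>n/4\}}\frac nK\,b .
\end{equation}
\end{itemize}
\end{lem}

We postpone the proofs of the three lemmas to Section \ref{Sec4}.

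\begin{proof}[Proof of Theorem \ref{local}]
By Lemma \ref{lead} we may assume \eqref{H}. It is enough to show that $\chi p_n$ converges uniformly on $\T$ for every $J$ and every $\chi\in C_c^\infty(J)$. Indeed, $p_nf$ is the sum of the Poisson integrals of $\chi p_nf$ and $(1-\chi)p_nf$. The first then converges uniformly on $\overline\D$. The second converges uniformly near each interior point of $\{\chi=1\}$, because $p_nf$ converges in $\LL_\alpha$. We can then divide by $f$, using the maximum principle near its zeros in $\D$.

\emph{Step 1: localization.} We may assume that $\beta<1$. Extend $|f|$ from $J$ to a positive function in $\Lambda_\beta$, and let $F$ be the outer function with this modulus. By (F1), $F$ and $1/F$ lie in $\Lambda_\beta$. The function $h=f/F$ is continuous on $\D\cup J$ and unimodular on $J$, so it extends holomorphically across $J$ by reflection. Given $\chi\in C_c^\infty(J)$, set
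\[x_n=\chi hp_n,\qquad e_n=\Pi_+x_n,\qquad\psi=\chi/\bar h .\]
Lemma \ref{edge} applies to the cutoffs $\chi h$ and $\psi$. We have
\begin{equation}\label{split}
\chi p_nf=Fe_n+F\,\Pi_{<0}x_n,
\end{equation}
and the last term is bounded in $\Lambda_\beta$ by \eqref{e1}. Since $\bar\psi f=\bar\chi F$, we also have $\psi v_n=\bar F\chi W(p_nf)$. Therefore
\[Te_n=\Pi_+(\psi v_n)-T_{\bar F}u_n,\qquad u_n=[\chi,W](p_nf)+W(F\,\Pi_{<0}x_n).\]
Thus Lemma \ref{model}(b) applies to $e_n$ with
\begin{gather*}
E_n=\Pi_{[0,n/2)}(\psi v_n)-T_{\bar F}u_n,\\
z^nB_1=\Pi_{>n}x_n,\qquad n^\alpha z^nB_2=\Pi_{[n/2,n]}(\psi v_n).
\end{gather*}
We claim that the corresponding numbers $b=b_n$ satisfy
\begin{equation}\label{bn}
b_n\to0,\qquad b_n=O(n^{-\tau})\quad\text{for every }\tau<\tau_0 .
\end{equation}
By \eqref{e3} the contribution of $B_2$ is $o(n^{-\tau_0})$, and by \eqref{e2} that of $B_1$ is $o(1)$. This suffices if $\alpha\le0$. If $\alpha>0$, then $x_n=\chi p_nf/F$ is bounded in $\LL_\alpha$ by (F1). Hence $|\wh{B_1}(j)|\lesssim\min(n^{-\alpha/2},j^{-N})$ for every $N$, and \eqref{bn} follows.

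\emph{Step 2: gaining regularity.} Call $\sigma$ \emph{admissible} if $\chi p_nf$ is bounded in $\Lambda_\sigma$ for every $\chi\in C_c^\infty(J)$. By (F1), $(\alpha-1)/2$ is admissible. Let $\sigma\ge(\alpha-1)/2$ be admissible. By (F2), $u_n$ is bounded in $\Lambda_{\min(\sigma+1,\beta)-\alpha}$. By \eqref{e3}, the first term of $E_n$ is bounded in $C^\infty$. Lemma \ref{model}(a) now gives
\begin{equation}\label{En}
\sup_n\|E_n\|_{\Lambda_{s-\alpha}}<\infty\qquad\text{for }\alpha-\beta<s<\min(\sigma+1,\beta).
\end{equation}
Take any $\tau$ with $\alpha-\beta<\tau<\min(\sigma+1,\tau_0)$. This interval is nonempty because $\sigma+1\ge\alpha$ and $\beta>\tau_0$. For small $\delta$, the estimates \eqref{key}, \eqref{bn} and \eqref{En} give
\[K^\tau\|\Delta_Ke_n\|_\infty\le CK^{-\delta/2}\|e_n\|_{\Lambda_\tau}+C .\]
Choose $K_0$ with $CK_0^{-\delta/2}\le1/2$. The pieces with $K<K_0$, and $\wh{e_n}(0)$, are bounded in $n$ by the last assertion of Lemma \ref{edge}. Each $e_n$ is smooth, so its norm is finite and can be absorbed. Thus $\sup_n\|e_n\|_{\Lambda_\tau}<\infty$. By \eqref{split} and Lemma \ref{model}(a), $\tau$ is admissible.

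After finitely many repetitions we find that every $\tau<\tau_0$ is admissible and that $e_n$ is bounded in each such $\Lambda_\tau$. Moreover, \eqref{En} holds for all $s\in(\alpha-\beta,\beta)$.

\emph{Step 3: convergence.} Choose $\tau<\tau_0$ and $\delta$ as in Lemma \ref{model}, with $\tau+\delta/2>0$. If $\alpha>0$, any $\tau$ close to $\tau_0$ will do. If $\alpha\le0$, take $\tau=-\beta/8$ and $\delta=\beta/2$. Summing \eqref{key}, we get for every $K_0$
\[\sum_{K\ge K_0}\|\Delta_Ke_n\|_\infty\lesssim K_0^{-\tau-\delta/2}+b_n .\]
By Lemma \ref{edge}, $x_n-\sum_{K\ge K_0}\Delta_Ke_n$ converges uniformly as $n\to\infty$. Hence $x_n$ is uniformly Cauchy, and so is $\chi p_n$, since $|h|=1$ on $J$. This proves (a) and (b).

\emph{Step 4: proof of (c).} We use Baxter's inequality \cite{Bax}: if $w\in A(\T)$ is strictly positive, there is a constant $C$ such that
\[\|y\|_A\le C\,\|\Pi_{[0,n]}(wy)\|_A\qquad\text{for all large $n$ and all }y\in\Pol_n .\]
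Choose such a $w$ that equals $|f|^2$ on $J$. Since $\alpha=0$, we have $\chi v_n=w\chi p_n$. By Lemma \ref{edge}, the sequences $\Pi_{<0}(\chi p_n)$, $\Pi_{>n}(\chi p_n)$ and $\Pi_{[0,n]}(\chi v_n)$ all converge in $A(\T)$. Put $y_n=\Pi_{[0,n]}(\chi p_n)$. It follows that $\Pi_{[0,n]}(wy_n)$ converges in $A(\T)$, and so $y_n$ is bounded in $A(\T)$. Its coefficientwise limit $y$ therefore lies in $A(\T)$, and the limit of $\Pi_{[0,n]}(wy_n)$ must be $\Pi_+(wy)$. Baxter's inequality, applied to $y_n-\Pi_{[0,n]}y$, shows that $y_n\to y$ in $A(\T)$.
\end{proof}

\section{Proofs of the technical lemmas}\label{Sec4}

We begin with two estimates. First,
\begin{equation}\label{shift}
\|z^kf\|_\alpha\lesssim(k+1)^{\alpha/2}\qquad(k\ge0).
\end{equation}
This follows from $f\in D_\alpha$ if $\alpha\ge0$, and from $f\in H^2$ if $\alpha<0$. Second, put $\rho=1-1/(n+2)$, so that $\rho^n\ge1/e$, and let
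\[\Phi_n(w)=w^n\overline{\varphi_n(\rho/\bar w)}.\]
This is a polynomial, and $|\Phi_n(w)|=|\varphi_n(\rho w)|$ on $\T$. Since $\rho^{2k}(k+1)^{-\alpha}\lesssim\gamma_n^2$ for all $k\geq0$,
\begin{equation}\label{reflect}
\|\Phi_n(w)f(\rho w)\|_{H^2}=\|(\varphi_nf)(\rho w)\|_{H^2}\lesssim\gamma_n .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lead}]
By \eqref{shift}, $1/\kappa_n=\dist(z^nf,\Pol_{n-1}\cdot f)\lesssim1/\gamma_n$. Since $f\in H^2$ and $f(0)\ne0$, the integrals $\int_\T|\log|f(\rho w)||$ are bounded. Thus \eqref{reflect} gives $\int_\T\log^+|\Phi_n/\kappa_n|\lesssim1$. By subharmonicity, the same bound holds for the mean over $|w|=\rho$. The mean of $\log|\Phi_n/\kappa_n|$ over that circle is at least its value $\log\rho^n\ge-1$ at the origin. As $|\Phi_n(\rho\zeta)|=\rho^n|\varphi_n(\zeta)|$ for $\zeta\in\T$, the integral estimate follows.

By Fatou's lemma, along any given subsequence we have $\liminf|\log|\varphi_n/\kappa_n||<\infty$ almost everywhere. The last two assertions follow from $p_n-p_{n-1}=\lambda_n\varphi_n/\kappa_n$.
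\end{proof}

\begin{proof}[Proof of Lemma \ref{edge}]
Put $\eta_n=1/n+\sup_{l\ge n/2}\gamma_l|c_l|$, and write $y=||z|-1|$. Choose $y_0>0$ so that $|f|$ is bounded below where $z/|z|\in J$ and $1-2y_0\le|z|<1$. Let $\Omega=\{z:z/|z|\in J,\ y<y_0\}$. Since $\|p_nf\|_\alpha\le1$,
\begin{equation}\label{in}
|p_n(z)|\lesssim y^{-C}\qquad(z\in\Omega,\ |z|<1).
\end{equation}
For $z\in\Omega$ with $|z|>1$, evaluate the $H^2$ function in \eqref{reflect} at $w=\rho/\bar z$. This gives
\[|\varphi_n(z)|\,|f(\rho^2/\bar z)|\lesssim\gamma_n|z|^ny^{-1/2}.\]
Thus $|\varphi_n(z)|\lesssim\gamma_n|z|^ny^{-1/2}$ for large $n$, and hence for all $n$. Split the sum $p_n=\sum c_l\varphi_l$ at $l=n/2$ and use $|z|^{-n/2}\lesssim1/(ny)$. We obtain
\begin{equation}\label{out}
|p_n(z)|\lesssim\eta_n|z|^ny^{-5/2}\qquad(z\in\Omega,\ |z|>1).
\end{equation}

Let $\tilde\chi\in C_c^\infty(\Omega)$ be an almost analytic extension of $\chi$, so that $|\bar\partial\tilde\chi|\lesssim y^M$ for every $M$. By Stokes' theorem,
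\[\pi\,\wh{\chi p_n}(k)=\int_{|z|<1}\bar\partial\tilde\chi\;p_n\,z^{-k-1}dA=-\int_{|z|>1}\bar\partial\tilde\chi\;p_n\,z^{-k-1}dA .\]
The first formula and \eqref{in} give \eqref{e1}. By dominated convergence, they also show that each coefficient converges. The second formula and \eqref{out} give \eqref{e2}.

For $k\ge0$ we have $\wh{v_n}(k)=\langle p_nf,z^kf\rangle_\alpha$. When $1\le k\le n$, this equals $\langle1,z^kf\rangle_\alpha=0$. For $k=n+j$ with $j\ge1$, it follows from \eqref{shift} that
\[|\wh{v_n}(k)|=|\langle(p_n-p_k)f,z^kf\rangle_\alpha|\lesssim\frac{\eta_nj^{1/2}}{\gamma_n}(n+j)^{\alpha/2}\lesssim\eta_nn^{\alpha-\tau_0}j .\]
For $k\le0$ we have $|\wh{v_n}(k)|\le\|z^kf\|_{\LL_\alpha}\lesssim(1+|k|)^{|\alpha|/2}$. Convolution with the rapidly decreasing sequence $\hat\chi$ gives \eqref{e3}. Finally, $\wh{\chi v_n}(k)=(W(p_nf),\bar\chi z^kf)$ converges because $p_nf$ converges in $D_\alpha$.
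\end{proof}

\begin{proof}[Proof of Lemma \ref{model}]
Let $M_K$ denote either $\Delta_K$ or $K^\alpha\Delta_KW^{-1}$. Its symbol has the form $\mu_K(k/K)$, with $\mu_K$ in a bounded subset of $C_c^\infty(1/2,2)$. Its kernel at $e^{ix}$, $|x|\le\pi$, is therefore $O(K(1+K|x|)^{-3})$. Hence, on $L^\infty$, the operator $M_K$ has norm $O(1)$, and $[M_K,F]$ and $[M_K,\bar F]$ have norm $O(K^{-\beta})$. Fix $0<\delta<\min(\beta,\beta-\tau)$.

Since $F$ is analytic, $[M_K,F]\Delta_Le=0$ for $L\ge4K$. Thus
\begin{equation}\label{c1}
\|[M_K,F]e\|_\infty\lesssim K^{-\beta}\sum_{L\le2K}L^{-\tau}\|e\|_{\Lambda_\tau}\lesssim K^{-\tau-\delta}\|e\|_{\Lambda_\tau}.
\end{equation}
Similarly, $[M_K,\bar F]$ annihilates $\Pi_{\le0}u$, and it annihilates $\Delta_Lu$ for $L\le K/4$. For $L\ge8K$, put $\tilde\Delta_L=\Delta_{L/2}+\Delta_L+\Delta_{2L}$. Then
\[[M_K,\bar F]\Delta_Lu=M_K[\bar F,\tilde\Delta_L]\Delta_Lu .\]
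Since $\tau>\alpha-\beta$, we conclude that
\begin{equation}\label{c2}
\|[M_K,\bar F]u\|_\infty\lesssim\sum_{L\ge K/2}L^{-\beta}\|\Delta_Lu\|_\infty\lesssim K^{\alpha-\tau-\beta}\|u\|_{\Lambda_{\tau-\alpha}} .
\end{equation}
The same argument bounds the mean of $\bar Fu$. Part (a) follows from \eqref{c1} and \eqref{c2} with $M_K=\Delta_K$.

For (b), apply \eqref{c2} with $M_K=K^\alpha\Delta_KW^{-1}$ and $u=W(Fe)$, and then apply \eqref{c1}. The result is
\begin{equation}\label{c3}
\big\|\Delta_KW^{-1}Te-|F|^2\Delta_Ke\big\|_\infty\lesssim K^{-\tau-\delta}\|e\|_{\Lambda_\tau}.
\end{equation}
Let $a=\|E\|_{\Lambda_{\tau+\delta-\alpha}}+\|e\|_{\Lambda_\tau}$, and note that $\|\Delta_KW^{-1}E\|_\infty\lesssim K^{-\tau-\delta}a$.

If $K\le n/4$, then $\Delta_KTe=\Delta_KE$, and \eqref{key} follows from \eqref{c3}. If $K\ge2n$, then $\|\Delta_Ke\|_\infty=\|\Delta_K(z^nB_1)\|_\infty\lesssim nb/K$.

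Finally, let $n/4<K<2n$, and put $y=\Delta_Ke-\Delta_K(z^nB_1)\in\Pol_n$. By \eqref{c3} and the hypothesis,
\[\Pi_{\le n}(|F|^2y)=\Pi_{\le n}(Y+z^nB),\]
where $\|Y\|_\infty\lesssim K^{-\tau-\delta}a$ and
\[z^nB=n^\alpha\Delta_KW^{-1}(z^nB_2)-|F|^2\Delta_K(z^nB_1),\qquad\|B\|_{\Lambda_\beta}\lesssim b .\]
We solve this equation by the Wiener--Hopf method. Division by $F$ preserves the property of having spectrum in $(n,\infty)$, and $\bar Fy$ has spectrum in $(-\infty,n]$. Hence $\bar Fy=\Pi_{\le n}((Y+z^nB)/F)$, and so
\[y=\Pi_{[0,n]}\big(\bar F^{-1}\Pi_{[0,n]}(Y/F)\big)+z^n\Pi_{[-n,0]}\big(\bar F^{-1}\Pi_{\le0}(B/F)\big).\]
The first term is $O((\log n)^2K^{-\tau-\delta}a)=O(K^{-\tau-\delta/2}a)$. The second is $O(b)$, by (F1) and the uniform boundedness of the Fourier partial sums as maps from $\Lambda_\beta$ to $L^\infty$. This proves \eqref{key}.
\end{proof}

\section{Divergence in the Wiener algebra}\label{Sec5}

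We use Baire's theorem, which was applied to optimal approximants in \cite{BIMS}. For fixed $n$, the polynomial $p_n$ depends continuously on $f\in D_\alpha\setminus\{0\}$. For each $N$ the condition $\dist(1,[f])<1/N$ is open. By Theorem \ref{hol}, it holds for all $f\in\Hol$ without zeros in $\D$. Such functions are dense in both of the Baire spaces used below, so a generic element of either space is cyclic.

\begin{proof}[Proof of Theorem \ref{counter}(a)]
Take the closure of the polynomials in the norm $\|f\|_\alpha+\|f\|_A+\|f\|_{\Lambda_{\alpha/2}}$, and let $\mathcal U$ be its open subset of functions that are zero-free on $\overline\D$. It suffices to show, for each $N$, that the open condition ``$|p_n(1)|<1/N$ for some $n>N$'' is dense in $\mathcal U$.

Let $f_0\in\mathcal U$ be a polynomial and let $t>0$. The minimum over $\Pol_n$ of $\|1-pf_0\|_\alpha^2+t|p(1)|^2$ is at most $\dist^2(1,\Pol_{n-1}\cdot(1-z)f_0)$, which tends to $0$. Fix $n>N$ for which the minimizer satisfies $|p(1)|<1/N$. Let $B$ be a polynomial such that $|B|^2$ is $t$ times a Fej\'er kernel. If the order of that kernel is high enough, the minimizer over $\Pol_n$ of
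\begin{equation}\label{pen}
\|1-pf_0\|_\alpha^2+\int_\T|pB|^2
\end{equation}
also satisfies $|p(1)|<1/N$. Put
\[f_\nu=f_0+L^{-1/2}B\sum_{i=1}^L(2^i\nu)^{-\alpha/2}z^{2^i\nu}.\]
For large $\nu$ the summands have disjoint spectra, even after multiplication by $p\in\Pol_n$. Hence $\|1-pf_\nu\|_\alpha^2$ tends to \eqref{pen} as $\nu\to\infty$. The minimizers of these positive definite quadratic functions converge, so the $n$-th approximant to $1/f_\nu$ satisfies $|p_n(1)|<1/N$ for large $\nu$. Moreover,
\begin{gather*}
\|f_\nu-f_0\|_A\to0,\qquad\|f_\nu-f_0\|_\alpha^2\to t,\\
\limsup_\nu\|f_\nu-f_0\|_{\Lambda_{\alpha/2}}\lesssim L^{-1/2}\|B\|_A .
\end{gather*}
Choosing first $t$ small and then $L$ large proves density.
\end{proof}

For $\alpha<0$ we need a way to produce large leading coefficients. For $t\ge0$ let
\[a(t)=\sum_{j\ge1}\frac{j^\alpha t^{2j-2}}{((j-1)!)^2},\qquad b(t)=\sum_{j\ge1}\frac{j^\alpha t^{2j-1}}{j!\,(j-1)!}.\]
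Termwise differentiation and the inequality $2xy\le x^2+y^2$ give $0\le a'\le2a$. Stirling's formula, applied to the term $j=\lceil t\rceil$, bounds $b$ from below. Thus
\begin{equation}\label{ab}
1\le a(t)\le e^{2t},\qquad b(t)/\sqrt{a(t)}\gtrsim t^{\alpha-1}e^t\quad(t\ge1).
\end{equation}

\begin{lem}\label{large}
Let $\alpha<0$, and let $f_0\in\Hol$ be zero-free on $\overline\D$ with $f_0(0)=1$. Let $\xi\ge0$ be smooth on $\T$, and let $\Psi$ be the outer function with $|\Psi|^2=a(\xi)$ and $\Psi(0)>0$. Put
\[G=\xi\,\frac{f_0}{\bar f_0}\,\frac{\Psi}{|\Psi|},\qquad f_\nu=f_0\exp\big(\Pi_{>0}(z^\nu G)\big).\]
Then the leading coefficient of the $\nu$-th optimal approximant to $1/f_\nu$ satisfies
\[\lambda_\nu(f_\nu)\to-\frac1{\Psi(0)}\int_\T\frac{b(\xi)}{\sqrt{a(\xi)}}\qquad(\nu\to\infty).\]
\end{lem}

\begin{proof}
Let $c=b(\xi)/\sqrt{a(\xi)}$ and $Y=-(\Pi_{\le0}c)/\overline{f_0\Psi}$. Then $Y$ is smooth, its spectrum lies in $(-\infty,0]$, and $\hat Y(0)$ is the asserted limit. We compare the optimal approximant $p_\nu$ with
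\[\tilde p=\Pi_{[0,\nu]}(1/f_0+z^\nu Y),\]
whose $\nu$-th coefficient tends to $\hat Y(0)$. Up to uniform errors that are $O(\nu^{-N})$ for every $N$, we have $f_\nu=f_0e^{z^\nu G}$ on $\T$ and
\[\tilde pf_\nu-1=\sum_{j\ge1}z^{j\nu}r_j,\qquad r_j=\frac{G^j}{j!}+\frac{f_0YG^{j-1}}{(j-1)!}.\]
Fix an integer $s\ge1-\alpha$. For smooth $r$ and $l\ge1$,
\[\|W\Pi_+(z^lr)-l^\alpha z^lr\|_{L^2}\lesssim l^{\alpha-1}\|r\|_{C^s},\]
as one sees by treating the frequencies $|k|\le l/2$ and $|k|>l/2$ of $r$ separately. Consequently,
\[\overline{f_\nu}\,W(\tilde pf_\nu-1)=\nu^\alpha\sum_{l\in\mathbb Z}z^{l\nu}V_l+O_{L^2}(\nu^{\alpha-1}),\qquad V_l=\bar f_0\sum_{j\ge\max(1,l)}\frac{j^\alpha r_j\bar G^{j-l}}{(j-l)!},\]
where $\sum_l\|V_l\|_{C^s}<\infty$. By the choice of $G$ and $Y$,
\[V_1=f_0\Psi\,\big(c+\overline{f_0\Psi}\,Y\big)=f_0\Psi\,\Pi_{>0}c .\]
Thus $z^\nu V_1$ has no frequencies in $[0,\nu]$. For $l\ne0,1$ we have $\|\Pi_{[0,\nu]}(z^{l\nu}V_l)\|_{L^2}\lesssim\|V_l\|_{C^1}/\nu$.

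Let $q=\tilde p-p_\nu$, and note that $\|q\|_{L^2}\lesssim\nu^{-\alpha/2}\|q\|_\alpha$. Since $V_0$ is smooth, $|(V_0,q)|\lesssim\|q\|_\alpha$. It follows that
\[\|qf_\nu\|_\alpha^2=\langle\tilde pf_\nu-1,qf_\nu\rangle_\alpha\lesssim(\nu^\alpha+\nu^{\alpha/2-1})\|q\|_\alpha .\]
The functions $1/f_\nu$ are uniformly bounded in $\D$, because $|\Pi_{>0}(z^\nu G)|\le\|G\|_A$. For $\alpha<0$ the norm of $D_\alpha$ is equivalent to a weighted area norm, so $\|q\|_\alpha\lesssim\|qf_\nu\|_\alpha$. Hence $|\hat q(\nu)|\le\|q\|_{L^2}\lesssim\nu^{\alpha/2}+\nu^{-1}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}(b)]
Let $\mathcal X$ be the Fr\'echet space $D_\alpha\cap A(\T)\cap C^\infty(\T\setminus\{1\})$. Let $\mathcal Y$ be the closure in $\mathcal X$ of
\[\mathcal Q=\{f\in\Hol:\ f(0)=1,\ Z(f)\cap\overline\D=\{1\}\}.\]
Having no zeros on $\{z\in\overline\D:|z-1|\ge1/N\}$ is an open condition, and it holds on $\mathcal Q$. So a generic $f\in\mathcal Y$ is cyclic and zero-free on $\overline\D\setminus\{1\}$. By Lemma \ref{lead}, it remains to show that for each $N$ the following open conditions are dense in $\mathcal Y$:
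\[\text{(i) }\sup_n\|1-p_nf\|_A>N,\qquad\text{(ii) }\sup_n|\lambda_n|>N\quad(\text{for }\alpha<0).\]

For $0<\sigma<1$ let $B_\sigma=(1-z)/(1-\sigma z)$. These functions are bounded in $\mathcal X$, and $(1-z)(B_\sigma-1)=-(1-\sigma)zB_\sigma$. Hence $gB_\sigma\to g$ in $\mathcal X$ as $\sigma\to1$, whenever $g\in\Hol$ and $g(1)=0$. It is therefore enough to approximate functions $f\in\mathcal Q$ whose zero at $1$ has order $m$ as large as we please.

\emph{Density of (i).} Let $L$ be a large power of $2$, and let $m\ge L$. Let $\epsilon_0=1,\epsilon_1,\dots,\epsilon_{L-1}$ be the Rudin--Shapiro signs, for which $|\sum\epsilon_jz^j|\le\sqrt{2L}$ on $\T$ \cite{Rud}. For small $t>0$ put
\[Z_t=\{e^{ijt}:\epsilon_j=1\},\qquad f_t=f\prod_{\zeta\in Z_t}\frac{1-\bar\zeta z}{1-z}.\]
Then $f_t\to f$ in $\mathcal X$ as $t\to0$. By Theorem \ref{hol}, the residuals $R_n=1-p_nf_t$ associated with $f_t$ converge pointwise on $\T$ to the indicator function of $Z_t$. Therefore
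\[\frac{L-\sqrt{2L}}2\le\#Z_t=\lim_n\Big|\sum_j\epsilon_jR_n(e^{ijt})\Big|\le\sqrt{2L}\,\liminf_n\|R_n\|_A .\]
If $L$ is large, we can fix $n$ with $\|R_n\|_A>N$. Moving the zeros $\zeta\ne1$ slightly outside the circle preserves this inequality and gives an element of $\mathcal Q$.

\emph{Density of (ii).} Write $f=(1-z)^mf_1$ with $m\ge3$ and $f_1(1)\ne0$. For small $\delta>0$ put
\[f_0=(1-(1-\delta)z)^mf_1,\qquad M=2\log(1/\delta),\qquad\xi(e^{ix})=M\xi_0(x/\delta).\]
Here $|x|\le\pi$, and $\xi_0\in C_c^\infty(-2,2)$ is fixed, with $0\le\xi_0\le1$ and $\xi_0=1$ on $[-1,1]$. Then $f_0\to f$ in $\mathcal X$ as $\delta\to0$. Apply Lemma \ref{large}. By \eqref{ab}, $\Psi(0)\le\exp\int_\T\xi\lesssim1$, and
\begin{equation}\label{blow}
\lim_\nu|\lambda_\nu(f_\nu)|\gtrsim\delta M^{\alpha-1}e^M=M^{\alpha-1}/\delta .
\end{equation}
The right side tends to infinity as $\delta\to0$.

We next check that $f_\nu$ is close to $f_0$. Primes now denote derivatives in $x$. Conjugation is a contraction on $L^2$ and $0\le da/dt\le2a$, so
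\[\|(\arg\Psi)'\|_{L^2}\le\|\xi'\|_{L^2}\lesssim M\delta^{-1/2}.\]
On the arc $|x|\le2\delta$, which contains the support of $G$, we have $|f_0|\lesssim\delta^3$ and $|f_0'/f_0|\lesssim1/\delta$. Thus $|G|\le M$ and $\|G'\|_{L^2}\lesssim M^2\delta^{-1/2}$. By Cauchy--Schwarz, $\|u\|_A\lesssim\delta^{-1/2}\|u\|_{L^2}+\delta^{1/2}\|u'\|_{L^2}$ for smooth $u$. This gives $\|f_0G^j\|_A\lesssim\delta^3jM^{j+1}$, and hence
\[\limsup_\nu\|f_\nu-f_0\|_A\le\sum_{j\ge1}\frac{\|f_0G^j\|_A}{j!}\lesssim\delta^3M^2e^M=\delta M^2 .\]
Outside the arc, $f_\nu=f_0\exp(-\Pi_{\le0}(z^\nu G))$ tends to $f_0$ with all its derivatives. Also $\|\cdot\|_\alpha\le\|\cdot\|_A$. Taking $\delta$ small and then $\nu$ large, we obtain from \eqref{blow} a function $f_\nu$, arbitrarily close to $f$ in $\mathcal X$, with $|\lambda_\nu|>N$.

It remains to return to $\mathcal Q$. The function $f_\nu$ is smooth and zero-free on $\overline\D$. For $\rho<1$ close to $1$, the dilation $g(z)=f_\nu(\rho z)$ lies in $\Hol$, is close to $f$, and still has $|\lambda_\nu|>N$. Now $gB_\sigma\in\mathcal Q$, and
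\[gB_\sigma-g=(g-g(1))(B_\sigma-1)+g(1)(B_\sigma-1).\]
As $\sigma\to1$, the first term tends to $0$ in $\mathcal X$. The second tends to $0$ in $D_\alpha$ and in $C^\infty(\T\setminus\{1\})$, and its Wiener norm is $|g(1)|\le\|g-f\|_A$. Thus, for $\sigma$ near $1$, the function $gB_\sigma$ is close to $f$ in $\mathcal X$ and satisfies $|\lambda_\nu|>N$.
\end{proof}

\section{Concluding remarks}\label{Sec6}

\begin{itemize}
\item[(A)] For $0<\alpha\le1$, Step 2 of the proof of Theorem \ref{local} shows that $p_n$ is bounded in $\Lambda_\tau$, locally on $I$, for every $\tau<\alpha/2$. By interpolation, the convergence holds in all these local H\"older norms.
\item[(B)] For $\alpha<0$, the assumption $f\in H^2$ enters through \eqref{shift} and Lemma \ref{lead}. We have not determined the correct form of Theorem \ref{local}(b) for $f\in D_\alpha\setminus H^2$.
\item[(C)] When there is a multiple zero on $\T$, condition \eqref{D} characterizes the norm estimate for all weights and uniform boundedness for monotone weights. We do not have a description of the non-monotone weights for which $1-p_nf$ stays bounded.
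\item[(D)] We have not pursued rates of convergence on compact sets, such as those of \cite[Theorem 6.1]{BMS}, in the generality of Theorems \ref{hol} and \ref{local}.
\end{itemize}

\end{document}
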